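\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gq}{\mathfrak q}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[Satake's abelian schemes over the ordinary locus]
{Extending Satake's abelian schemes over the ordinary locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

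\begin{document}

\begin{abstract}
Satake's embeddings of the complex ball into Siegel space give abelian schemes
over unitary Shimura varieties. B\"ultel proved that these extend over the
ordinary locus of the integral model, allowing $p=2$ and arbitrary
ramification. We give a shorter proof, without canonical coordinates. It uses
that the Hodge line bundle is ample and does not depend on the class of an
extension of Barsotti-Tate groups.
\end{abstract}

\maketitle

\section{Introduction}

Satake's list \cite{satake} of embeddings into Siegel space contains a series
of maps
$$
B_{1,n-1}\longrightarrow B_{\binom{n-1}{k-1},\binom{n-1}{k}}
\longrightarrow S_{\binom nk},
$$
defined on the unit ball in $\CC^{n-1}$, which come from the exterior powers of
the standard representation of $\mathrm U(1,n-1)$. Their arithmetic was studied
by B\"ultel \cite{bueltel}. He considers a unitary Shimura variety $M$ that
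classifies pairs $(Y^{(0)},Y^{(1)})$ of abelian varieties with an operation of
the integers $\cO_L$ of a CM field. Satake's maps produce further abelian
schemes $Y^{(k)}$ over $M$, whose homology is a twisted $k$th exterior power of
that of $Y^{(1)}$. Under suitable conditions at $p$ the moduli problem gives a
smooth model $\cM$ of $M$ over a $p$-adic ring of integers. The main result of
\cite{bueltel}, Theorem 5.4 there, says that $Y^{(k)}$ and its
$\cO_L$-operation extend over the ordinary locus $\cM_{ord}$. We reprove it,
under the same hypotheses, as theorem~\ref{main}.

As in \cite{bueltel}, we consider the normalized closure $\cZ$ of the graph of
the map that classifies $Y^{(k)}$. It is proper over $\cM_{ord}$ by the
N\'eron-Ogg-Shafarevich criterion, and the difficulty is to show that its
fibres are finite. For this B\"ultel develops canonical coordinates for
ordinary Barsotti-Tate modules and builds from them a candidate for
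$Y^{(k)}[p^\infty]$ over each deformation space. He identifies its generic
fibre by a computation with Galois cocycles, and then applies the theorems of
Tate and of Serre-Tate. The purpose of the construction and of the computation
is to determine an extension class.

Our point is that this class need not be known. Near an ordinary point, linear
algebra and Tate's theorem show that one half of the Barsotti-Tate group on
$\cZ$ is \emph{some} extension of two groups that come from the base. The other
half is its dual. Determinants of Lie algebras are multiplicative in
extensions, so the Hodge line bundle is trivial on the fibre of $\cZ$. It is
also ample there, so the fibre is finite. This argument replaces subsections
3.1 and 5.1 of \cite{bueltel} and the appeal to Serre-Tate. Its only additional
input is the classical ampleness of the Hodge line bundle on the Siegel moduli
space over a field.

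Playing the ampleness of this line bundle against its triviality is an old
device. It underlies Raynaud's theorem that complete families of ordinary
abelian varieties are isotrivial (see \cite[Chapter XI]{moret}), and Oort's
generalization of that theorem \cite{oort}. Closest to our use of it is the
work of Bakker, Shankar and Tsimerman \cite{bst}, who contract exceptional
curves by means of an ample Griffiths bundle; they work over unramified bases
with Fontaine-Laffaille modules.

Other methods reach beyond the ordinary locus. If the ramification index is at
most $p-1$, one can use the purity theorem of Vasiu and Zink \cite{vz}. Purity
fails for larger ramification, see \cite{vz} and \cite{gatine}, and no bound is
assumed here. There are also Hedayatzadeh's exterior powers of one-dimensional
Barsotti-Tate modules \cite{hed}, and the functoriality of canonical integral
models, proved with $p$-adic shtukas in \cite{pr}, \cite{dhkz} and with
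prismatic methods in \cite{my}. These need much more machinery, and we use none
of them.

Section~\ref{hodge} recalls the definition of $Y^{(k)}$ and determines its Tate
modules. Section~\ref{bt} contains the lemma on extensions of Barsotti-Tate
groups, section~\ref{model} recalls the integral model, and section~\ref{ext}
proves the theorem. The constructions and the two lemmas of sections
\ref{hodge} and \ref{model} are in substance those of \cite{bueltel}. We
include proofs, so that no result of that paper is assumed.

\section{Exterior powers and Tate modules}
\label{hodge}

Let $L$ be a CM field with complex conjugation $*$, let $n\geq1$, and let
$\Phi^{(0)}\neq\Phi^{(n)}$ be two CM types of $L$. We are given projective
$\cO_L$-modules $V^{(0)}$ and $V^{(1)}$ of ranks $1$ and $n$. Each $V^{(j)}$
carries an $\cO_L$-linear Hodge structure $h^{(j)}$ of type
$\{(-1,0),(0,-1)\}$, polarized by $\psi^{(j)}=\tr_{L/\QQ}\Psi^{(j)}$, where
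$\Psi^{(j)}$ is a skew-Hermitian form on $V^{(j)}_\QQ$. The embeddings through
which $L$ acts on the $(-1,0)$-part, counted with multiplicity, are
$\Phi^{(0)}$ for $j=0$ and $(n-1)\Phi^{(0)}+\Phi^{(n)}$ for $j=1$.

For $0\leq k\leq n$ put
\begin{equation}
\label{Vk}
V^{(k)}=(V^{(0)})^{\otimes(1-k)}\otimes{\textstyle\bigwedge^k}V^{(1)},
\end{equation}
all operations being taken over $\cO_L$. This module has an induced Hodge
structure $h^{(k)}$ and an induced form $\psi^{(k)}=\tr_{L/\QQ}\Psi^{(k)}$,
where
\begin{multline}
\label{Psik}
\Psi^{(k)}(x_0^{1-k}x_1\wedge\dots\wedge x_k,\,
y_0^{1-k}y_1\wedge\dots\wedge y_k)\\
=\Psi^{(0)}(x_0,y_0)^{1-k}\det\bigl(\Psi^{(1)}(x_s,y_t)\bigr)_{1\leq s,t\leq k}.
\end{multline}
For every $\sigma:L\to\CC$ the eigenspace $V^{(1)}_\sigma$ has a basis of
vectors of pure type, at least $n-1$ of which have the type of
$V^{(0)}_\sigma$. So in a wedge of $k\geq1$ basis vectors the types of $k-1$
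factors cancel against that of $x_0^{1-k}$. Hence $V^{(k)}$ is again of type
$\{(-1,0),(0,-1)\}$. It is polarized by $\psi^{(k)}$, because the Hermitian
forms $\Psi_\sigma^{(k)}(x,h^{(k)}(i)y)$ arise by formula \eqref{Psik} from
the positive definite ones for $k=0,1$.

Let $G^{(k)}$ be the $\QQ$-group of $L$-linear similitudes of $\psi^{(k)}$, and
let $G\subset G^{(0)}\times G^{(1)}$ consist of the pairs with equal
multipliers. Let $X^{(k)}$ and $X$ be the conjugacy classes of $h^{(k)}$ and
$(h^{(0)},h^{(1)})$. Fix a level $m\geq3$. Let $K^{(k)}$ and $K$ be the groups
of finite adelic points of $G^{(k)}$ and $G$ that stabilize
$V^{(k)}\otimes\Zh$, respectively $(V^{(0)}\oplus V^{(1)})\otimes\Zh$, and act
trivially modulo $m$. (We drop the superscript $(0\times1)$ of \cite{bueltel}
throughout.)

The action of $G$ on \eqref{Vk} is a morphism of Shimura data
$(G,X)\to(G^{(k)},X^{(k)})$ that sends $K$ into $K^{(k)}$. By
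\cite[Corollaire 5.4]{deligne} it induces an equivariant morphism between the
towers of canonical models over the reflex field of $(G,X)$, and hence a
morphism
$$
{}_KM(G,X)\longrightarrow{}_{K^{(k)}}M(G^{(k)},X^{(k)}).
$$
The target is of PEL type. We define $Y^{(k)}$ as the pull-back of its
universal abelian scheme, normalized in its isogeny class so that the level
structure identifies $V^{(k)}\otimes\Zh$ with the product of the Tate modules.
It has an $\cO_L$-operation and a homogeneous polarization whose Rosati
involution induces $*$. The pair $(Y^{(0)},Y^{(1)})$ is the universal object
over ${}_KM(G,X)$.

Let us call $\psi^{(k)}$ \emph{perfect at $p$} if it induces a perfect
$\ZZ_{(p)}$-valued pairing on $V^{(k)}\otimes\ZZ_{(p)}$.

\begin{lem}
\label{generic}
The group scheme $Y^{(k)}[m]$ is constant. For every prime $\ell$ there is an
isomorphism of lisse $\cO_L\otimes\ZZ_\ell$-sheaves
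\begin{equation}
\label{Tk}
T_\ell Y^{(k)}\cong(T_\ell Y^{(0)})^{\otimes(1-k)}\otimes
{\textstyle\bigwedge^k}T_\ell Y^{(1)}.
\end{equation}
If $\psi^{(0)}$ and $\psi^{(1)}$ are perfect at $p$, then on each connected
component the homogeneous polarization of $Y^{(k)}$ contains a polarization of
degree prime to $p$.
\end{lem}

\begin{proof}
The tower $M(G,X)$ is a pro-\'etale $K$-torsor over ${}_KM(G,X)$. Over it, the
pull-back of the universal level structure is a $K$-equivariant isomorphism
$V^{(k)}\otimes\Zh\cong\prod_\ell T_\ell Y^{(k)}$. Thus
$\prod_\ell T_\ell Y^{(k)}$ is the sheaf associated with this torsor and the
representation $V^{(k)}\otimes\Zh$ of $K$. The first two assertions follow,
since $K$ acts trivially modulo $m$ and \eqref{Vk} is compatible with its
action.

Let $\delta$ generate the different of $\cO_L\otimes\ZZ_{(p)}$. Then
$\psi^{(k)}$ is perfect at $p$ if and only if $\delta\Psi^{(k)}$ is unimodular
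over $\cO_L\otimes\ZZ_{(p)}$. Formula \eqref{Psik} is homogeneous of degree
$(1-k)+k=1$, so it also expresses $\delta\Psi^{(k)}$ through the unimodular
forms $\delta\Psi^{(0)}$ and $\delta\Psi^{(1)}$. Hence $\psi^{(k)}$ is perfect
at $p$. The Weil pairing on $T_pY^{(k)}$ is a multiple of $\psi^{(k)}$, so the
polarization can be scaled to have degree prime to $p$.
\end{proof}

\section{Extensions of Barsotti-Tate groups}
\label{bt}

In this section $S$ is an integral normal noetherian scheme whose function
field $F$ has characteristic zero. For a Barsotti-Tate group $\cG$ over $S$ we
write $\cG^D$ for the Serre dual and $T\cG$ for the Tate module of $\cG_F$.
Tate's theorem \cite[Theorem 4]{tate} states that $\cG\mapsto T\cG$ is a fully
faithful functor to $\ZZ_p[\Gal(F^{ac}/F)]$-modules. (It is formulated for
affine $S$, and the general case follows by gluing.)

\begin{lem}
\label{det}
Let $\cG$ and $\cH$ be Barsotti-Tate groups over $S$. Suppose that there is an
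exact sequence of Galois modules
$$
0\longrightarrow T\cH\longrightarrow T\cG\longrightarrow\ZZ_p^b
\longrightarrow0,
$$
with trivial action on $\ZZ_p^b$. Then over every $S$-scheme $S_0$ of
characteristic $p$ one has
$$
\det\Lie(\cG\times\cG^D)\cong\det\Lie(\cH\times\cH^D).
$$
\end{lem}

\begin{proof}
By Tate's theorem the surjection comes from a homomorphism
$u:\cG\to(\QQ_p/\ZZ_p)^b$. Consider the induced map
$u_\nu:\cG[p^\nu]\to(\ZZ/p^\nu\ZZ)^b$. The preimage of each element of this
constant group is open and closed in $\cG[p^\nu]$, hence finite and locally
free over $S$. Its rank is positive, as one sees over $F$. So $u_\nu$ is
faithfully flat, with finite locally free kernel. It follows that $u$ is an
epimorphism and, by the snake lemma for multiplication by $p$, that $\ker u$ is
a Barsotti-Tate group. Its Tate module is $T\cH$, so $\ker u\cong\cH$ by Tate's
theorem again. We obtain an exact sequence and its dual:
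$$
0\to\cH\to\cG\to(\QQ_p/\ZZ_p)^b\to0,\qquad
0\to\mu_{p^\infty}^b\to\cG^D\to\cH^D\to0.
$$
Over $S_0$ the functor $\Lie$ takes exact sequences of Barsotti-Tate groups to
exact sequences of vector bundles, because the dual sequence of invariant
differentials is right exact and dimensions add. Thus $\Lie\cG\cong\Lie\cH$,
and $\Lie\cG^D$ is an extension of $\Lie\cH^D$ by $\cO_{S_0}^b$. Now take
determinants.
\end{proof}

\section{The integral model $\cM$}
\label{model}

\subsection{The moduli problem}

Fix a prime $\gP$ above $p$ of the algebraic closure of $\QQ$ in $\CC$. From
now on we impose the conditions ($\spadesuit$) of \cite{bueltel}:
\begin{itemize}
\item $\psi^{(0)}$ and $\psi^{(1)}$ are perfect at $p$, and $p\nmid m$;
\item $\Phi^{(0)}=\{\sigma\mid\sigma^{-1}(\gP)\in\pi^*\}$ for some set $\pi$ of
primes of $L$ above $p$;
\item the elements $\sigma_1,\dots,\sigma_r$ of
$\Phi^{(n)}\setminus\Phi^{(0)}$ induce pairwise distinct primes
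$\gq_i=\sigma_i^{-1}(\gP)$.
\end{itemize}
Since $\Phi^{(0)}$ is a CM type, $\pi$ and $\pi^*$ partition the primes above
$p$, and the $\gq_i$ lie in $\pi$. Let $e_\gq\in\cO_L\otimes\ZZ_p$ be the
idempotent of $\gq$ and put $e=\sum_{\gq\in\pi}e_\gq$, so that $e^*=1-e$. Let
$E_\gp$ be the $\gP$-adic completion of the compositum of the $\sigma_i(L)$,
and let $\cO$ be its ring of integers. The absolute Galois group of $E_\gp$
preserves both CM types, so $E_\gp$ contains the reflex field.

The model $\cM$ classifies the following data over $\cO$-schemes:
\begin{itemize}
\item[(a)] abelian schemes $Y^{(0)}$ and $Y^{(1)}$, up to prime-to-$p$ isogeny;
\item[(b)] $\cO_L$-operations on them such that $e\Lie Y^{(0)}=0$, such that
$e_{\gq_i}\Lie Y^{(1)}$ is a line bundle on which $\cO_L$ acts through
$\sigma_i$ for $1\leq i\leq r$, and such that $e_\gq\Lie Y^{(1)}=0$ for all
other $\gq\in\pi$;
\item[(c)] a homogeneous polarization of $Y^{(0)}\times Y^{(1)}$, represented
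by a product of polarizations of degree prime to $p$ whose Rosati involutions
induce $*$;
\item[(d)] a level structure for the prime-to-$p$ part of $K$.
\end{itemize}
By the standard theory of PEL moduli problems \cite[\S\S5, 8]{kottwitz}, $\cM$
is a quasi-projective $\cO$-scheme. Its generic fibre $M$ is a finite disjoint
union of Shimura varieties over $E_\gp$, attached to the everywhere locally
trivial twists of the data of section~\ref{hodge}. Applying that section to
each twist defines $Y^{(k)}$ over $M$, and lemma~\ref{generic} holds for it. We
normalize $Y^{(0)}$ and $Y^{(1)}$ over $\cM$ by the lattices $V^{(0)}$ and
$V^{(1)}$, as before.

\begin{lem}
\label{smooth}
The scheme $\cM$ is smooth over $\cO$.
\end{lem}

\begin{proof}
The generic fibre is smooth. It remains to lift points along a surjection
$R\to R_0$ of artinian local $\cO$-algebras with square zero kernel and finite
residue field $\kappa$. Fix $j\in\{0,1\}$ and let $H$ be the value on $R$ of
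the covariant crystal of $Y^{(j)}/R_0$. It is free over $R$, and
$H\otimes_R\kappa$ is the reduction of a Dieudonn\'e module, which is torsion
free over the product of discrete valuation rings $\cO_L\otimes W(\kappa)$.
Hence $H$ is projective over $\cO_L\otimes R$.

By Grothendieck-Messing theory \cite[Chapter V]{messing}, lifting $Y^{(j)}$
with its operation and polarization amounts to lifting the Hodge filtration to
an $\cO_L$-stable Lagrangian direct summand of $H$. The polarization puts $eH$
and $e^*H$ in perfect duality, so the $e^*$-part of such a summand is just the
annihilator of its $e$-part. We therefore only have to lift the quotients
$e_\gq\Lie Y^{(j)}$ for $\gq\in\pi$, subject to (b). Each is either zero or an
$R_0$-point of the projective space of the free $R$-module
$H\otimes_{\cO_L\otimes R,\sigma_i}R$, so it lifts. The level structure lifts
uniquely.
\end{proof}

\subsection{The ordinary locus}

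At a geometric point of the special fibre, (b) shows that the groups
$Y^{(j)}[\gq^\infty]$ with $j\in\{0,1\}$ and $\gq\in\pi$ are \'etale, except
for the one-dimensional groups $Y^{(1)}[\gq_i^\infty]$. The point is called
\emph{ordinary} if the connected part of each $Y^{(1)}[\gq_i^\infty]$ has
$\cO_{L_{\gq_i}}$-height one, that is, height $[L_{\gq_i}:\QQ_p]$. This says
that the \'etale parts are as large as possible, which is an open condition.
The open subscheme $\cM_{ord}\subset\cM$ consists of $M$ and the ordinary
points.

\section{The extension theorem}
\label{ext}

\subsection{The Tate module near an ordinary point}

\begin{lem}
\label{local}
Let $R$ be the strict henselization of $\cM_{ord}$ at a point of the special
fibre, and let $F$ be its field of fractions. There is a Barsotti-Tate group
$\cH$ over $R$ and an exact sequence of $\Gal(F^{ac}/F)$-modules
$$
0\longrightarrow T\cH\longrightarrow eT_pY^{(k)}\longrightarrow\ZZ_p^b
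\longrightarrow0,
$$
with trivial action on $\ZZ_p^b$.
\end{lem}

\begin{proof}
Fix $\gq\in\pi$, and let $\cH_\gq$ be the connected part of
$Y^{(1)}[\gq^\infty]$ over $R$. The connected-\'etale sequence gives an exact
sequence
$$
0\longrightarrow T\cH_\gq\longrightarrow e_\gq T_pY^{(1)}\longrightarrow Q
\longrightarrow0
$$
of free $\cO_{L_\gq}$-modules. By ordinarity $T\cH_\gq$ has rank at most one.
So exterior powers over $\cO_{L_\gq}$ give an exact sequence
$$
0\longrightarrow T\cH_\gq\otimes{\textstyle\bigwedge^{k-1}}Q\longrightarrow
{\textstyle\bigwedge^k}e_\gq T_pY^{(1)}\longrightarrow
{\textstyle\bigwedge^k}Q\longrightarrow0,
$$
where $\bigwedge^{-1}Q=0$. \'Etale Barsotti-Tate groups over $R$ are constant,
so the Galois group acts trivially on $Q$ and on $e_\gq T_pY^{(0)}$. Hence the
left term is the Tate module of a product of copies of $\cH_\gq$, the middle
term is $e_\gq T_pY^{(k)}$ by \eqref{Tk}, and the action on the right term is
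trivial. Take the sum over $\gq\in\pi$.
\end{proof}

\subsection{Extension of $Y^{(k)}$}

For $p\nmid d$ let $\cA_{g,d,m}$ be the quasi-projective moduli scheme over
$\cO$ of $g$-dimensional abelian schemes with a polarization of degree $d$ and
a level $m$ structure \cite[Chapter 7]{git}. Its Hodge line bundle $\omega$ is
the inverse of the determinant of the Lie algebra of the universal abelian
scheme. We need three classical facts.

\begin{itemize}
\item[(A)] An abelian variety over the fraction field of a discrete valuation
ring has good reduction if its $\ell$-adic Tate module is unramified for one
prime $\ell$ invertible in that ring (N\'eron-Ogg-Shafarevich,
\cite[7.4, Theorem 5]{blr}).
\item[(B)] A homomorphism between abelian schemes over a normal noetherian
base, given on a dense open subset, extends uniquely to the whole base
\cite[I.2.7]{fc}.
\item[(C)] The line bundle $\omega$ is ample on the special fibre of
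$\cA_{g,d,m}$ (\cite[Chapter IX]{moret}, \cite[V.2]{fc}).
\end{itemize}
In \cite{fc} the last fact is stated for $d=1$, which implies the general case.
Indeed, on a finite \'etale cover of $\cA_{g,d,m}$ one can divide by a maximal
isotropic subgroup of the kernel of the polarization. This defines a
quasi-finite map to $\cA_{g,1,m}$ and does not change the Lie algebra.

\begin{thm}
\label{main}
Assume $(\spadesuit)$ and let $0\leq k\leq n$. Then $Y^{(k)}$ is the
restriction to $M$ of an abelian scheme $\cY^{(k)}$ over $\cM_{ord}$, and its
$\cO_L$-operation extends uniquely to $\cY^{(k)}$.
\end{thm}

\begin{proof}
Let $\cN$ be a connected component of $\cM_{ord}$, with generic fibre $N$. By
lemma~\ref{smooth}, $\cN$ is integral, normal and flat over $\cO$. By
lemma~\ref{generic}, $Y^{(k)}$ is classified by a morphism from $N$ to some
$\cA=\cA_{g,d,m}$ with $p\nmid d$. Let $\cZ$ be the normalization of the
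closure of its graph in $\cN\times_\cO\cA$. Then $\cZ$ is flat over $\cO$ and,
by excellence, finite over $\cN\times_\cO\cA$. The projection
$$
\chi:\cZ\longrightarrow\cN
$$
is an isomorphism over $N$. The other projection provides a polarized abelian
scheme $\cY$ over $\cZ$ that extends $Y^{(k)}$. By (B) the $\cO_L$-operation
extends uniquely to $\cY$, and the Rosati involution still induces $*$. So it
suffices to show that $\chi$ is an isomorphism. As $\chi$ is birational and
$\cN$ is normal, this follows from Zariski's main theorem once $\chi$ is known
to be proper with finite fibres.

\smallskip
\emph{The map $\chi$ is proper.} By the valuative criterion in the form
\cite[7.3.10]{ega}, it is enough to lift maps $\Spec D\to\cN$ that extend the
generic point, where $D$ is a discrete valuation ring of the function field of
$\cN$. Let $\ell\neq p$. Since $Y^{(0)}$ and $Y^{(1)}$ are abelian schemes over
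$\cN$, their $\ell$-adic Tate modules are unramified over $D$. By \eqref{Tk} so
is that of $Y^{(k)}$. By (A), $Y^{(k)}$ extends to an abelian scheme over $D$,
and the polarization and the level structure extend with it. This gives a
$D$-point of the closure of the graph, which lifts to $\cZ$ because $D$ is
normal.

\smallskip
\emph{The fibres of $\chi$ are finite.} Let $R$ be the strict henselization of
$\cN$ at a point of the special fibre, with residue field $\kappa$. Put
$$
S=\cZ\times_\cN\Spec R,\qquad S_0=\cZ\times_\cN\Spec\kappa.
$$
The noetherian scheme $S$ is a limit of \'etale $\cZ$-schemes, so it is normal
and flat over $\cO$. Its open subscheme $S[1/p]=\Spec R[1/p]$ is therefore
dense. Thus $S$ is integral and has the same function field as $R$.

Let $\cG=e\cY[p^\infty]$ over $S$. The polarization has degree prime to $p$ and
$e^*=1-e$, so $\cY[p^\infty]\cong\cG\times\cG^D$. Let $\cH/R$ be the group of
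lemma~\ref{local}. Applying lemma~\ref{det} to $\cG$ and $\cH_S$ gives
$$
\omega^{-1}|_{S_0}=\det\Lie\cY_{S_0}\cong
\det\Lie(\cH_\kappa\times\cH^D_\kappa)\otimes_\kappa\cO_{S_0}\cong\cO_{S_0}.
$$
On the other hand $S_0$ is finite over $\cA\otimes_\cO\kappa$, so
$\omega|_{S_0}$ is ample by (C). A proper $\kappa$-scheme whose structure sheaf
is ample is finite. Hence $S_0$ is finite over $\kappa$, and the theorem is
proved.
\end{proof}

\begin{rem}
Ordinarity enters only in lemma~\ref{local}, where it makes the filtration of
the exterior power have two steps. Deformation theory enters only in
lemma~\ref{smooth}, and is used only to know that $\cM_{ord}$ is normal and
flat over $\cO$. No step depends on the size of $p$ or on the ramification of
$L$ or $E_\gp$.
\end{rem}

\end{document}
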